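\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CalL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vint}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\step}[1]{\medskip\noindent\underline{\textbf{#1}}\;\;}

\begin{document}

\title{Recovering transport coefficients from measurements along the beam}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Li and Sun on stationary transport in a convex planar domain. The first recovers the absorption coefficient in the presence of a general, possibly nonlinear, isotropic source. The second recovers the scattering coefficient of the radiative transfer equation, critical case included. Both coefficients are read off from the light that leaves in the direction in which it was sent. The tools are integration along lines, Fubini's theorem and a geometric series. The proofs apply to bounded measurable coefficients on any bounded convex domain.
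\end{abstract}

\maketitle

\section{Introduction}

A transport equation governs the density of particles, such as photons or neutrons, that stream through a medium and are absorbed or deflected by it. The medium enters through the coefficients of the equation. In the inverse problem these coefficients are unknown, and one tries to find them by sending particles in through the boundary and recording those that come out.

For the stationary linear equation, Choulli and Stefanov~\cite{CS} recovered the absorption coefficient in dimensions two and higher, and the scattering kernel in dimensions three and higher. In the plane, single and multiple scattering are harder to tell apart. There Stefanov and Uhlmann~\cite{SU} treated small kernels, and Tamasan~\cite{Tamasan} reconstructed isotropic scattering by means of the inversion of the attenuated X-ray transform~\cite{ABK,Novikov}, a substantial theorem in its own right. See~\cite{Bal} for a review. Li and Sun~\cite{LS} recovered a continuous absorption coefficient for a class of equations that contains nonlinear models. Using the averaging lemma, they also recovered a continuous isotropic scattering coefficient in the plane, with no smallness assumption.

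In this paper we prove both main theorems of~\cite{LS} by an elementary argument. Each proof has a single parameter and ends at the ordinary X-ray transform. We need no averaging lemma, Sobolev embedding or energy estimate, no regularity of exit times, and no inversion of a weighted transform.

\subsection{Measuring along the beam}
Let $\Omega\subseteq\R^2$ be open, bounded and convex. Let $\mathrm{d}v$ be the normalized measure on $\Ss^1$ and write $\vint{f}=\int_{\Ss^1}f\rd v$. We consider
\begin{equation}\label{eq:general}
   v\cdot\nabla_x f=-\sigma_a(x)f+F_f(x)\quad\text{in }\Omega\times\Ss^1,
   \qquad f|_{\Gamma_-}=\phi\,,
\end{equation}
where the source $F_f$ may depend on $f$ in any way but does not depend on $v$. The sets
\[
   \Gamma_\pm=\{(x,v)\in\partial\Omega\times\Ss^1:\ \pm n(x)\cdot v>0\}\,,
\]
with $n$ the outward normal, carry the measure $|n\cdot v|\rd S_x\rd v$. As usual, a solution is a function $f\in L^1(\Omega\times\Ss^1)$ with $F_f\in L^1(\Omega)$ that is absolutely continuous and satisfies the equation along almost every chord of $\Omega$. Its traces are its values at the ends of the chords, and the albedo operator is $\A\phi=f|_{\Gamma_+}$. The model case is the radiative transfer equation (RTE)
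\begin{equation}\label{eq:RTE}
   v\cdot\nabla_x f=-\sigma_a(x)f+\sigma_s(x)\vint{f}\,,
   \qquad f|_{\Gamma_-}=\phi\,.
\end{equation}

We regard all boundary data as functions of oriented lines. Let $v^\perp$ be the rotation of $v$ by $\pi/2$, and put
\[
   \ell(r,v)=\{rv^\perp+tv:\ t\in\R\}\,,
   \qquad
   \Gamma=\{(r,v)\in\R\times\Ss^1:\ \ell(r,v)\cap\Omega\neq\emptyset\}\,.
\]
A line in $\Gamma$ enters $\Omega$ once and leaves once, so both $\Gamma_-$ and $\Gamma_+$ are identified with $\Gamma$ through $r=x\cdot v^\perp$. The derivative of $r$ with respect to arclength on $\partial\Omega$ is $\pm n\cdot v$, so their measure becomes $\mathrm{d}r\rd v$. The X-ray transform of $g=g(x)$ or $g=g(x,v)$, and the transmittance of a line, are
\[
   Xg(r,v)=\int_{\{t\,:\,rv^\perp+tv\in\Omega\}}g(rv^\perp+tv,v)\rd t\,,
   \qquad E=e^{-X\sigma_a}\,.
\]

The idea is to send in a thin beam of unit intensity whose directions fill an arc of measure $1/N$, and to place the detector inside the same beam. For the RTE the detector reads
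\begin{equation}\label{eq:idea}
   E+\frac1N\,E\,X\sigma_s+o\Big(\frac1N\Big)\,.
\end{equation}
The first term is the unscattered light. The second is the light scattered once, in the forward direction. Such light still travels the whole chord, so it is attenuated by the same factor $E$ \emph{wherever the scattering takes place}. For this reason $\sigma_s$ appears through its unweighted X-ray transform.

Several ingredients come from earlier work. Sorting the outgoing light by the number of collisions is the singular decomposition of~\cite{CS}. The estimate of a general source by its $L^1$ norm times the aperture of the detector is in~\cite{LS}. We observe that it suffices by itself, with no localization in space. The contraction estimate that covers the critical case is found in~\cite{ES,CK,Chung}. That forward scattering inflates a measured transmittance is familiar in atmospheric optics; see for instance~\cite{HE}.

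The closest precedents for our treatment of $\sigma_s$ are~\cite{LS} and~\cite{Chung}. In~\cite{LS} the beam and the line of sight cross at a small angle, which has to be balanced against four other small parameters. Here that angle is zero. Chung~\cite{Chung} treats $\sigma_s=\sigma_a$ in dimensions three and higher by observing a thin beam in the \emph{backward} direction. Our uniform bound on multiple scattering uses the idea of his Lemma~3.1, that most lines cross a thin beam quickly. Backscattered light carries a nonconstant weight, which he can integrate because the two coefficients coincide. Looking forward removes the need for this.

\subsection{Main Results}
For each $N\geq1$, partition $\Ss^1$ into $N$ arcs $V$ of measure $1/N$. We write $\one_V$ for the incoming data equal to $1$ on lines with direction in $V$ and to $0$ on all others. The first result concerns absorption.

\begin{thm}\label{thm:absorption}
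Let $\Omega\subseteq\R^2$ be open, bounded and convex, and let $0\leq\sigma_a\in L^\infty(\Omega)$. Assume that there are $p\in[1,\infty)$ and $C_0$ such that each nonnegative $\phi\in L^p(\Gamma_-)$ yields a unique nonnegative solution of~\eqref{eq:general}, and that
\begin{equation}\label{eq:hypothesis}
   \norm{F_f}_{L^p(\Omega)}\leq C_0\norm{\phi}_{L^p(\Gamma_-)}\,.
\end{equation}
Then $\sigma_a$ can be uniquely reconstructed from $\A$. More precisely, the measured functions $a_N=\sum_V\one_V\,\A\one_V$ satisfy
\[
   \norm{a_N-e^{-X\sigma_a}}_{L^1(\Gamma)}
   \leq C_0\,|\Omega|^{1-1/p}\Big(\frac{\operatorname{diam}\Omega}{N}\Big)^{1/p}.
\]
\end{thm}

The second result concerns scattering, and gives the precise meaning of~\eqref{eq:idea}.

\begin{thm}\label{thm:scattering}
Let $\Omega\subseteq\R^2$ be open, bounded and convex. Let $\sigma_a,\sigma_s\in L^\infty(\Omega)$ satisfy $0\leq\sigma_s\leq\sigma_a$, and let $\sigma_a$ be known. Then $\sigma_s$ can be uniquely reconstructed from the albedo operator of~\eqref{eq:RTE}. More precisely, the measured functions $b_N$ defined in~\eqref{def:bN} below satisfy
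\[
   b_N\to e^{-X\sigma_a}\,X\sigma_s\qquad\text{in }L^1(\Gamma)\text{ as }N\to\infty\,.
\]
\end{thm}

We add two comments. First, these statements contain Theorems~1.1 and~1.2 of~\cite{LS}, where in addition $\Omega$ is strictly convex and $C^1$, the coefficients are continuous, and $\sigma_s$ has a positive lower bound. The hypothesis on the exponent reads $p\geq1$ in~\cite{LS}, and the proof there is for finite $p$. For completeness we also cover $p=\infty$ in that setting, in Proposition~\ref{prop:jump}. Second, the limit taken in~\cite{LS} produces point values of $\sigma_s$, while ours produces line integrals. These are inverted by the formula already needed for $\sigma_a$.

Section~\ref{sec:absorption} contains the proof of Theorem~\ref{thm:absorption} and two examples, and Section~\ref{sec:scattering} contains the proof of Theorem~\ref{thm:scattering}. The standard solvability of the RTE is proved in Appendix~\ref{app:wellposed}. Appendix~\ref{app:endpoint}, on which nothing else depends, deals with $p=\infty$.

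\section{Absorption Coefficient for General Isotropic Sources}\label{sec:absorption}

Place the origin in $\Omega$ and set $D=\operatorname{diam}\Omega$ and $M=\norm{\sigma_a}_{L^\infty}$. We choose Borel representatives of the coefficients that obey their bounds everywhere, and extend coefficients and sources by zero outside $\Omega$. Relations between measurable functions are understood almost everywhere. The attenuations after and before the point $x$ are
\[
   E_\pm(x,v)=\exp\Big(-\int_0^\infty\sigma_a(x\pm tv)\rd t\Big)\in[e^{-MD},1]\,.
\]
Their product is constant along each line:
\begin{equation}\label{eq:product}
   E_+(x,v)\,E_-(x,v)=E(x\cdot v^\perp,v)\,.
\end{equation}
We also write
\begin{equation}\label{def:f1}
   f_1(x,v)=E_-(x,v)\,\phi(x\cdot v^\perp,v)\,,
   \qquad
   \CalL g(x,v)=\int_0^\infty e^{-\int_0^s\sigma_a(x-tv)\rd t}g(x-sv)\rd s\,.
\end{equation}
For $g=\sigma_a$ the last integrand is an exact derivative, so
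\begin{equation}\label{eq:q}
   \CalL\sigma_a=1-E_-\leq q\,,\qquad q:=1-e^{-MD}<1\,.
\end{equation}
We recall three classical facts, with their proofs.

\begin{lem}\label{lem:lines}
{\rm(a)} If $g\in L^1(\Omega\times\Ss^1)$, then $\int_\R|Xg(r,v)|\rd r\leq\int_\Omega|g(x,v)|\rd x$ for almost every $v$.

{\rm(b)} A function $g\in L^1(\Omega)$ can be uniquely reconstructed from $Xg$.

{\rm(c)} Every solution of~\eqref{eq:general} satisfies $f=f_1+\CalL F_f$ and
\begin{equation}\label{eq:albedo}
   \A\phi=E\phi+X(E_+F_f)\,.
\end{equation}
\end{lem}

\begin{proof}
Fubini's theorem in the orthonormal coordinates $x=rv^\perp+tv$ gives (a). It also gives the Fourier transform of $g$ as $\widehat g(\lambda v^\perp)=\int_\R e^{-i\lambda r}Xg(r,v)\rd r$, which proves (b). For (c), note that $v\cdot\nabla_xE_+=\sigma_aE_+$, so that $v\cdot\nabla_x(E_+f)=E_+F_f$ along a chord. The factor $E_+$ equals $E$ at the entry point and $1$ at the exit point, so integration over the chord gives~\eqref{eq:albedo}. Integrating only up to $x$ and dividing by $E_+(x,v)$ gives $f=f_1+\CalL F_f$.
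\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:absorption}]
Let $F^V$ be the source $F_f$ produced by the incoming data $\one_V$. On lines with direction in $V$, formula~\eqref{eq:albedo} reads $a_N-E=X(E_+F^V)$. Since $E_+\leq1$ and $F^V$ does not depend on $v$, Lemma~\ref{lem:lines}(a) gives
\begin{equation}\label{eq:key}
   \norm{a_N-E}_{L^1(\Gamma)}
   \leq\sum_V\int_V\norm{F^V}_{L^1(\Omega)}\rd v
   \leq\max_V\norm{F^V}_{L^1(\Omega)}\,.
\end{equation}
The lines of $\Gamma$ with direction in $V$ have measure at most $D/N$. By H\"older's inequality and~\eqref{eq:hypothesis},
\[
   \norm{F^V}_{L^1(\Omega)}\leq|\Omega|^{1-1/p}\,C_0\,(D/N)^{1/p}\,.
\]
This is the stated bound. Hence the data determine $X\sigma_a=-\log E$, and Lemma~\ref{lem:lines}(b) yields $\sigma_a$.
\end{proof}

\subsection{Examples}
Inequality~\eqref{eq:key} does not use~\eqref{eq:hypothesis}, so any bound that makes the sources $F^V$ small will do. For the two examples of~\cite{LS} a maximum principle provides one. Suppose that $f$ is a bounded solution with incoming data $\one_V$ and that
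\begin{equation}\label{eq:max}
   |F_f|\leq\sigma_a\,m\,,\qquad m:=\norm{\vint{f}}_{L^\infty(\Omega)}\,.
\end{equation}
Averaging $f=f_1+\CalL F_f$ in $v$ and using~\eqref{eq:q}, we get $m\leq1/N+qm$, that is, $m\leq e^{MD}/N$. If this holds for every $V$, then~\eqref{eq:key} gives
\[
   \norm{a_N-E}_{L^1(\Gamma)}\leq M|\Omega|e^{MD}/N\,,
\]
and $\sigma_a$ is recovered as before.

The first example is the RTE with $0\leq\sigma_s\leq\sigma_a$. Its solution is bounded by Lemma~\ref{lem:wellposed} below, and~\eqref{eq:max} is immediate. In view of Theorem~\ref{thm:scattering}, the albedo operator therefore determines both coefficients.

The second example couples the radiation to a temperature $T$:
\[
   v\cdot\nabla_xf=-\sigma_af+\sigma_aT^4\,,\qquad
   \Delta T=\sigma_a\big(T^4-\vint{f}\big)\,,\qquad T|_{\partial\Omega}=0\,.
\]
Let $(f,T)$ be any bounded solution with $0\leq T\in H^1_0(\Omega)$; for the forward problem see~\cite[Appendix~A]{LS}. Testing the second equation against $u=(T-m^{1/4})_+$ gives
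\[
   \int_\Omega|\nabla u|^2\rd x=-\int_\Omega\sigma_a\big(T^4-\vint{f}\big)u\rd x\leq0\,.
\]
Thus $u=0$ and $T^4\leq m$, so $F_f=\sigma_aT^4$ satisfies~\eqref{eq:max}.

\section{Recovery of the Scattering Coefficient: Forward Scattering}\label{sec:scattering}

We now turn to the RTE~\eqref{eq:RTE} with $0\leq\sigma_s\leq\sigma_a\leq M$. All we need from the forward theory is the usual collision expansion, which is proved in Appendix~\ref{app:wellposed}.

\begin{lem}\label{lem:wellposed}
The operator $K\rho=\vint{\CalL(\sigma_s\rho)}$ preserves nonnegativity and has norm at most $q$ on $L^\infty(\Omega)$. For bounded $\phi$, equation~\eqref{eq:RTE} has exactly one solution. This solution is bounded, and $\vint{f}=\sum_{k\geq0}K^k\vint{f_1}$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:scattering}]
We use a beam three times as wide as the detector, so that every point seen by the detector is lit from all directions of the beam.

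\step{Beam and detector}
Let $h=2\pi D/N$. Each arc $V$ has length $2\pi/N$ and $|x|\leq D$ in $\Omega$, so
\begin{equation}\label{eq:geometry}
   |x\cdot v^\perp-x\cdot w^\perp|\leq h\qquad\text{for }x\in\Omega\text{ and }v,w\in V\,.
\end{equation}
Partition $\R$ into intervals $I$ of length $h$, and let $3I$ and $5I$ be the concentric closed intervals of lengths $3h$ and $5h$. Finitely many cells $I\times V$ cover $\Gamma$. For each of them we send in $\phi$ and record $b_N$, where
\begin{equation}\label{def:bN}
   \phi=N\,\one_{3I\times V}\,,
   \qquad
   b_N=\A\phi-NE\quad\text{on }(I\times V)\cap\Gamma\,.
\end{equation}
As $E$ is known, $b_N$ is determined by the data on all of $\Gamma$.

Fix a cell, and split $\vint{f}=\rho_1+\rho_2$ into the densities of unscattered and scattered light:
\[
   \rho_1(x)=\vint{f_1}(x)=N\int_VE_-(x,w)\,\one_{3I}(x\cdot w^\perp)\rd w\,,
   \qquad
   \rho_2=\sum_{k\geq1}K^k\rho_1\,.
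\]
Since $\phi=N$ on the cell, formula~\eqref{eq:albedo} gives
\begin{equation}\label{eq:split}
   b_N=X(\sigma_sE_+\rho_1)+X(\sigma_sE_+\rho_2)\qquad\text{on }(I\times V)\cap\Gamma\,.
\end{equation}

\step{Contribution from single scattering}
Let $P_N$ denote averaging over the arcs, so that $P_Ng(x,v)=N\int_Vg(x,w)\rd w$ for $v\in V$. Suppose that $(r,v)\in I\times V$ and $x\in\ell(r,v)\cap\Omega$. Then $x\cdot v^\perp\in I$, and~\eqref{eq:geometry} shows that $x\cdot w^\perp\in3I$ for all $w\in V$. Hence $\rho_1(x)=P_NE_-(x,v)$, and the first term in~\eqref{eq:split} equals $X(\sigma_sE_+P_NE_-)$.

\step{Contribution from multiple scattering}
Fix $v_0\in V$. By~\eqref{eq:geometry} again, $0\leq\rho_1\leq\one_S$, where $S$ is the strip $\{x\in\Omega:\ x\cdot v_0^\perp\in5I\}$. A line making an angle $\theta$ with $v_0$ meets $S$ in a segment of length at most $\min\{D,5h/|\sin\theta|\}$. Therefore
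\[
   0\leq K\rho_1\leq M\eta_N\,,
   \qquad
   \eta_N:=\frac1{2\pi}\int_0^{2\pi}\min\Big\{D,\frac{5h}{|\sin\theta|}\Big\}\rd\theta\,,
\]
and $\eta_N\to0$ by dominated convergence. Summing the geometric series gives $0\leq\rho_2\leq M\eta_N/(1-q)$. So the second term in~\eqref{eq:split} lies between $0$ and $M^2D\eta_N/(1-q)$.

\step{Passing to the limit}
Neither conclusion depends on the cell, so
\[
   \norm{b_N-X(\sigma_sE_+P_NE_-)}_{L^\infty(\Gamma)}\leq\frac{M^2D}{1-q}\,\eta_N\to0\,.
\]
Moreover $P_Ng\to g$ in $L^1(\Omega\times\Ss^1)$ for every $g$ in that space, because $P_N$ has norm one and the convergence is uniform for $g\in C(\bar\Omega\times\Ss^1)$. Take $g=E_-$. Since $\Gamma$ has finite measure, Lemma~\ref{lem:lines}(a) and~\eqref{eq:product} give
\[
   b_N\to X(\sigma_sE_+E_-)=E\,X\sigma_s\qquad\text{in }L^1(\Gamma)\,.
\]
The factor $E$ is known and positive. Hence the data determine $X\sigma_s$, and Lemma~\ref{lem:lines}(b) yields $\sigma_s$.
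\end{proof}

\appendix

\section{Well-posedness of the Linear RTE}\label{app:wellposed}

The following argument is standard; compare~\cite{ES,CK,Chung}.

\begin{proof}[Proof of Lemma~\ref{lem:wellposed}]
The kernel of $K$ is nonnegative, and $K1\leq\vint{\CalL\sigma_a}\leq q$ by~\eqref{eq:q}. This gives the norm bound. The series $\rho=\sum_{k\geq0}K^k\vint{f_1}$ therefore converges in $L^\infty(\Omega)$. The bounded function $f=f_1+\CalL(\sigma_s\rho)$ has incoming data $\phi$ and satisfies $v\cdot\nabla_xf=-\sigma_af+\sigma_s\rho$. Its average is $\vint{f_1}+K\rho=\rho$, so it solves~\eqref{eq:RTE}.

For uniqueness, let $f$ be a solution with $\phi=0$ and put $F=\sigma_s\vint{f}\in L^1(\Omega)$. Then $f=\CalL F$ by Lemma~\ref{lem:lines}(c). Substituting $y=x-sv$ in~\eqref{def:f1} and integrating in $s$ as in~\eqref{eq:q}, we find
\[
   \norm{F}_{L^1(\Omega)}
   \leq\int_{\Ss^1}\!\int_\Omega\sigma_a\,\CalL|F|\rd x\rd v
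   =\int_{\Ss^1}\!\int_\Omega\big(1-E_+(y,v)\big)|F(y)|\rd y\rd v
   \leq q\norm{F}_{L^1(\Omega)}\,.
\]
Thus $F=0$ and $f=0$.
\end{proof}

\section{The Endpoint Exponent}\label{app:endpoint}

When $\sigma_a$ is continuous, the bound~\eqref{eq:hypothesis} can be dropped altogether. In particular, the case $p=\infty$ is covered. We use data with a jump in direction, an idea due to Anikonov, Prokhorov and Kovtanyuk~\cite{APK} for the linear equation; see also~\cite{CK}.

\begin{prop}\label{prop:jump}
Let $\Omega\subseteq\R^2$ be open, bounded and convex, and let $0\leq\sigma_a\in C(\bar\Omega)$. Assume that for every half circle $H$, equation~\eqref{eq:general} has a solution with incoming data $\one_H$. Then $\sigma_a$ can be uniquely reconstructed from the outgoing data of these solutions.
\end{prop}

\begin{proof}
Let $v_0$ be an endpoint of $H$, and let $\psi$ be continuous with compact support in the open set $\Gamma$. By~\eqref{eq:albedo} and Fubini's theorem, for almost every $v$,
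\[
   \int_\R\psi\,\A\one_H\rd r
   =\one_H(v)\int_\R\psi E\rd r
   +\int_\Omega\psi(x\cdot v^\perp,v)\,E_+(x,v)\,F_f(x)\rd x\,.
\]
A line in $\Gamma$ meets $\partial\Omega$ in only two points. By dominated convergence, $E$ is therefore continuous on $\Gamma$ and $E_+$ is continuous on $\Omega\times\Ss^1$. By dominated convergence again, both integrals on the right are continuous in $v$. The measured function on the left thus has essential one-sided limits at $v_0$, and the limit from inside $H$ minus the limit from outside is $\int_\R\psi(r,v_0)E(r,v_0)\rd r$. Varying $\psi$ and $v_0$ determines $E$, and Lemma~\ref{lem:lines}(b) yields $\sigma_a$.
\end{proof}

\end{document}
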